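# The exact achievable delay margin of a linear plant

Claude

*Autonomous unpublished manuscript*

## Abstract

What is the largest τ such that one linear time-invariant controller stabilizes a given plant for every loop delay in [0, τ]? Davison and Miller posed this question in *Unsolved Problems in Mathematical Systems and Control Theory*. We answer it for every proper real-rational single-input single-output plant. The answer is the value of a quasiconvex problem in N real variables, where N is the number of poles and zeros in the open right half-plane. Every smaller margin is achieved by a controller whose order is linear in the plant order. We obtain explicit formulas for N ≤ 2, and the sharp universal bound τ < 2/(sum of the unstable poles).

## 1. Problem and results

Let ℂ₊ = {Re s > 0}. Let P ≠ 0 be a proper real-rational function of McMillan degree d. A *controller* is a proper real-rational function C. We say that C *tolerates* τ > 0 if, for every t ∈ [0, τ], the four closed-loop maps

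$$
\frac{1}{1+e^{-st}PC},\quad \frac{e^{-st}P}{1+e^{-st}PC},\quad \frac{C}{1+e^{-st}PC},\quad \frac{e^{-st}PC}{1+e^{-st}PC}
$$

belong to H^∞(ℂ₊). The *achievable delay margin* τ\*(P) is the supremum of all τ tolerated by some controller. The problem of [3] is to determine it.

### Previous results

Middleton and Miller [4] showed that a strictly proper plant has finite τ\* exactly when it has a nonzero pole in the closed right half-plane. A pole re^{iθ} with 0 ≤ θ ≤ π/2 gives

$$
\tau^*\le \frac1r\Big(\pi\sin\theta+2\max\{\cos\theta,\ \theta\sin\theta\}\Big). \tag{1}
$$

They obtained exact values in special cases. These include 2/p for a single real unstable pole p, and 2/p − 2/z when there is also a single real zero z > p.

Ju and Zhang [5, 6] improved the upper bounds for particular pole configurations. Qi, Zhu and Chen [7] gave general lower bounds by analytic interpolation, and Ringh, Karlsson and Lindquist [8, 9] improved them. The exact margin within the PID class is known for second-order plants [10].

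The general problem is stated as open in [9], and I know of no later solution. Even the case of one pole p and one zero z < p is recorded as unknown in [8].

### New results

Let p₁, …, pₙ be the poles and z₁, …, zₘ the zeros of P in ℂ₊, listed with multiplicity. Put

$$
N=n+m,\qquad M(s)=\prod_{j=1}^n(s+p_j)\prod_{j=1}^m(s-z_j).
$$

Let Ω be the largest |ω| such that iω is a pole of P, with Ω = 0 if there is none. We use the conventions 2π/0 = ∞ and inf ∅ = ∞.

A *barrier for τ* is a nonzero real polynomial Q = Mq, with deg q ≤ N − 1, such that

$$
\operatorname{Im}Q(i\omega)\ge0\qquad(\omega>0), \tag{B1}
$$

$$
\operatorname{Im}\big(e^{-i\omega\tau/2}Q(i\omega)\big)\le0\qquad(0<\omega<2\pi/\tau). \tag{B2}
$$

Equivalently, 0 ≤ arg Q(iω) ≤ min{π, ωτ/2} whenever ω > 0 and Q(iω) ≠ 0.

**Theorem 1.** *Some controller tolerates τ if and only if τΩ < 2π and there is no barrier for τ. In that case there is such a controller of degree at most Kd, where K is an absolute constant. Consequently*

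$$
\boxed{\ \tau^*(P)=\min\Big\{\frac{2\pi}{\Omega},\ \tau_0\Big\},\qquad \tau_0=\inf_{Q}\ \sup_{\omega>0}\ \frac{2\arg Q(i\omega)}{\omega}.\ }
$$

*The infimum is over nonzero real Q = Mq with deg q ≤ N − 1 satisfying (B1). The argument is taken in [0, π], and zeros of Q are omitted from the supremum.*

Repeated poles and zeros are allowed, as are poles and zeros on the imaginary axis.

For fixed τ, conditions (B1) and (B2) are linear inequalities in the N coefficients of q. Thus τ₀ is found by bisection on a semi-infinite linear program in N variables. If no barrier exists, compactness of the unit sphere shows that finitely many of the inequalities already force q = 0. So either answer has a finite-dimensional certificate.

**Theorem 2.** *If n ≥ 1 and some controller tolerates τ, then*

$$
\tau<\frac{2}{p_1+\dots+p_n}.
$$

*The constant 2 is best possible for every n.*

**Theorem 3.** *If n = 0, then τ₀ = ∞. If N = n = 1, then τ₀ = 2/p₁. If N = 2 and n ≥ 1, write M = s² + σs + ρ. Then:*

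*(a) For two poles (real, repeated or complex), or for a pole p and a zero z < p,*

$$
\tau_0=\max_{\omega>0}\ \frac2\omega\operatorname{arccot}\frac{\rho^2+(\sigma^2-\rho)\omega^2}{\sigma\omega^3},\qquad \operatorname{arccot}\in(0,\pi).
$$

*(b) For a pole p and a zero z > p, τ₀ = 2/p − 2/z.*

The one-pole value and (b) recover results of [4]. In (a), what is new is the equality; I do not claim that the upper bound alone is new in every case covered by [5, 6]. Here are three examples.

| Plant | Bound (1) | Exact τ\*, rounded |
|---|---|---|
| 1/(s − 1)² | 2 | 0.96 |
| 1/(s² − 2s + 2) | 2.57 | 0.93 |
| (s − 1)/((s − 2)(s + 1)) | 1 | 0.48 |

In [8], bound (1) is described as tight for a single conjugate pair of poles. Theorem 1 confirms this for a purely imaginary pair. The second row shows that it fails in general.

Section 6 shows that, for strictly proper plants, irrational controllers do no better than rational ones.

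### Method and credit

As in the approach of Zheng, Furieri, Kamgarpour and Li [1], which builds on the input-output parameterization of [2], we design closed-loop maps subject to affine constraints. If a constraint holds only up to a residual Δ, the true maps acquire a factor (1 + Δ)⁻¹. In [1], Δ is numerical error. Here the delay produces the residual, and we decide exactly when all of these residuals can be made harmless at once.

The frequency-dependent forbidden sets of Section 2 appear in [9]. Testing a controller against a rational all-pass function, here Q(−s)/Q(s), is in the spirit of [4]. Avoidance of the negative real axis is familiar from simultaneous stabilization [12]. Writing a closed-loop map as a quotient to obtain convex positivity conditions is an idea of Rantzer and Megretski [11]. The new ingredient is an exact N-dimensional duality between barriers and controllers.

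## 2. Closed-loop maps and the delay residual

Let 𝒮 be the set of proper rational functions with no pole in Re s ≥ 0. Complex coefficients are allowed unless we say "real". We write ‖·‖ for the supremum norm on ℂ₊. Put

$$
S=\frac1{1+PC},\qquad T=1-S,\qquad W=S-T,
$$

so that S = (1 + W)/2 and T = (1 − W)/2.

The delay-free closed-loop maps are S, PS, CS = T/P and T. They are stable exactly when W lies in the affine space

$$
\mathcal A=\{\text{real }W\in\mathcal S:\ (1+W)P\in\mathcal S,\ (1-W)/P\in\mathcal S\}.
$$

Thus W must equal −1 at the poles of P and +1 at its zeros, with multiplicity, throughout the closed right half-plane including ∞. We call these points *nodes*. They are *interior* if they lie in ℂ₊, and *boundary* nodes otherwise.

**Repairing residuals.** Hermite data of total multiplicity ℓ at fixed nodes are matched by a unique polynomial of degree less than ℓ in the variable 1/(s + 1). This interpolant lies in 𝒮 and depends linearly on the data. It is real if the data are conjugation-symmetric. Hence interpolation errors tending to zero can be removed exactly by corrections of degree less than ℓ whose norms tend to zero. We always have ℓ ≤ 2d.

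With delay t, the nominal constraint S + P·CS = 1 becomes

$$
F_t:=S+e^{-st}T=1+(e^{-st}-1)T .
$$

The four delayed maps are

$$
S/F_t,\qquad e^{-st}PS/F_t,\qquad CS/F_t,\qquad e^{-st}T/F_t. \tag{2}
$$

From now on h = τ/2. For |ω| < π/h define

$$
c_h(\omega)=\omega\cot(h\omega),\qquad c_h(0)=1/h.
$$

This function is even and continuous in ω, is at most 1/h, and is strictly decreasing in h. For ω ∈ ℝ ∪ {∞} put

$$
\mathcal D_\omega=\begin{cases}\{w\in\mathbb C:\ i\omega w+c_h(\omega)\notin(-\infty,0]\},&|\omega|<\pi/h,\\[2pt] \mathbb C_+,&|\omega|\ge\pi/h\ \text{ or }\ \omega=\infty.\end{cases}
$$

Every 𝒟_ω contains ℂ₊. It follows that 𝒟 = {(ω, w) : w ∈ 𝒟_ω} is open in (ℝ ∪ {∞}) × ℂ.

Call W ∈ 𝒮 *safe* if W(iω) ∈ 𝒟_ω for all ω, including ∞. The graph of W on the extended axis is compact, so safety persists under perturbations of small norm.

**Lemma 4.**

*(a) A function W ∈ 𝒮 is safe if and only if Re W(∞) > 0 and F_t has no zero on the imaginary axis for any t ∈ [0, τ].*

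*(b) The controllers tolerating τ are exactly the functions C = (1 − W)/((1 + W)P) with W ∈ 𝒜 safe.*

*Proof.* (a) We have

$$
e^{i\theta\omega}F_{2\theta}(i\omega)=\cos\theta\omega+iW(i\omega)\sin\theta\omega .
$$

This vanishes exactly when sin θω ≠ 0 and iωW(iω) = −ω cot θω.

Let θ range over (0, h]. If 0 < |ω| < π/h, then ω cot θω ranges over [c_h(ω), ∞). So the absence of zeros at iω means W(iω) ∈ 𝒟_ω. If |ω| ≥ π/h, then ω cot θω takes every real value, and the absence of zeros means Re W(iω) ≠ 0. Given Re W(∞) > 0, continuity turns this last condition into Re W(iω) > 0. At ω = 0 neither side imposes a condition.

(b) Note that Re W(∞) > 0 is equivalent to |T(∞)| < |S(∞)|.

Suppose C tolerates τ. Then W ∈ 𝒜, and S(∞) ≠ 0 because PC is proper. By (2) and the identity

$$
1/F_t=S/F_t+e^{st}\,(e^{-st}T/F_t), \tag{3}
$$

F_t is bounded away from zero on each strip 0 ≤ Re s ≤ L. In particular it has no imaginary zero. If |T(∞)| ≥ |S(∞)|, then S(∞) + e^{−sτ}T(∞) vanishes on an unbounded sequence in such a strip. Along that sequence F_τ → 0, which is impossible. So W is safe by (a).

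Conversely, let W ∈ 𝒜 be safe. Then S(∞) ≠ 0, so C = (T/P)/S is proper. For large |s| in Re s ≥ 0, the inequality |F_t| ≥ |S| − |T| bounds F_t away from zero uniformly in t. There are no zeros on the axis. By the argument principle, the number of zeros of F_t in ℂ₊ is independent of t ∈ [0, τ]. It is zero because F₀ = 1. Hence 1/F_t ∈ H^∞, and all the maps in (2) are stable. ∎

We also need another form of the barrier conditions. Let ℰ be the N-dimensional space of real even polynomials of degree at most 2N − 2. Write Q = a + sb with a, b ∈ ℰ. Both a and b are real on the imaginary axis. By evenness and continuity, (B1) and (B2) are equivalent to

$$
b(i\omega)\ge0\quad(\omega\in\mathbb R),\qquad a(i\omega)\ge c_h(\omega)\,b(i\omega)\quad(|\omega|<\pi/h). \tag{4}
$$

## 3. A barrier excludes every controller

**Lemma 5.** *If a safe W ∈ 𝒮 satisfies the interior interpolation conditions, then there is no barrier for τ.*

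*Proof.* Suppose Q = a + sb is a barrier, so that N ≥ 1. Consider

$$
E(s)=a+sbW=S(s)Q(s)+T(s)Q(-s).
$$

At each p_j, both S(s) and Q(−s) vanish with the required multiplicity. At each z_j, both Q(s) and T(s) do. So E has at least N zeros in ℂ₊.

Also E ≢ 0. Otherwise b ≢ 0, and sW = −a/b would be real on the axis. This contradicts Re W(iω) > 0 for large ω.

For ε > 0 put

$$
b_\varepsilon=b+\varepsilon(1-s^2)^{N-1},\qquad a_\varepsilon=a+\frac{\varepsilon}{h}(1-s^2)^{N-1},\qquad E_\varepsilon=a_\varepsilon+sb_\varepsilon W .
$$

Since c_h ≤ 1/h, the pair (a_ε, b_ε) satisfies (4). Moreover b_ε(iω) ≥ ε(1 + ω²)^{N−1}. Thus b_ε is even, has degree exactly 2N − 2, and has no imaginary zero. It therefore has exactly N − 1 zeros in ℂ₊.

We claim that

$$
G=E_\varepsilon/b_\varepsilon=sW+a_\varepsilon/b_\varepsilon
$$

avoids (−∞, 0] on the boundary of every sufficiently large right half-disc. There are three parts of the boundary to check.

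- For |ω| < π/h, G(iω) is iωW(iω) + c_h(ω) plus a nonnegative real number. The first summand is outside (−∞, 0], so the sum is too.
- For |ω| ≥ π/h, Im G(iω) = ω Re W(iω) ≠ 0.
- On a large semicircle, G = sW(∞) + O(1), and |arg(sW(∞))| ≤ π/2 + |arg W(∞)| < π.

So G has winding number zero, and E_ε has exactly N − 1 zeros in ℂ₊. Let ε → 0. By Hurwitz's theorem E has at most N − 1 zeros in ℂ₊, a contradiction. ∎

If iω is a pole of P and W ∈ 𝒜 is safe, then −1 = W(iω) ∈ 𝒟_ω. This forces |ω| < π/h, so τΩ < 2π. Together with Lemmas 4 and 5, this proves necessity in Theorem 1.

## 4. Without a barrier there is a controller

For x > 0 put k_x(s) = s/(s² + x²). This function is imaginary on the axis and has positive real part in ℂ₊. Let χ be the locally constant function equal to −1 near each p_j and +1 near each z_j.

### 4.1 Duality

**Lemma 6.** *Suppose N ≥ 1 and there is no barrier for 2h. Then there are numbers μ_j, ν_l > 0 and frequencies x_j > 0 and y_l ∈ (0, π/h) such that, with*

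$$
V=1+\sum_j\mu_jk_{x_j}-\sum_l\nu_l\,c_h(y_l)\,k_{y_l},\qquad R=\sum_l\nu_l\,s\,k_{y_l}, \tag{5}
$$

*the function V − χR vanishes at every interior node, with multiplicity. There are at most N + 1 frequencies in total, and at least one y_l.*

*Proof.* Let 𝒥 be the space of conjugation-symmetric analytic germs at the interior nodes, modulo those vanishing there with the prescribed multiplicities. It has real dimension N. Put

$$
D(s)=M(s)M(-s)=\prod_j(p_j^2-s^2)\prod_j(z_j^2-s^2).
$$

The zeros of D in ℂ₊ are exactly the interior nodes, and D(iω) = |M(iω)|² > 0. An even polynomial that is zero in 𝒥 is divisible by D, which has degree 2N. So the natural map ℰ → 𝒥 is injective, and hence bijective.

Define a real bilinear form on 𝒥 by

$$
\langle f,g\rangle=-2\sum_{\text{interior nodes}}\operatorname{Res}\frac{fg}{D}.
$$

For g ∈ ℰ, the rational function k_x g/D is odd and is O(s⁻³) at infinity. Its residues at opposite points are equal, and all its residues sum to zero. The residue at each of ±ix is g(ix)/(2D(ix)). Therefore

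$$
\langle k_x,g\rangle=\frac{g(ix)}{D(ix)}. \tag{6}
$$

In particular the form is nondegenerate. So every linear functional on 𝒥 is ⟨·, b⟩ for some b ∈ ℰ.

Let 𝒦 ⊂ 𝒥 be the convex cone generated by

$$
k_x\quad(x>0),\qquad -(c_h(y)+\chi s)\,k_y\quad(0<y<\pi/h).
$$

Suppose 𝒦 ≠ 𝒥. In finite dimensions, a convex cone other than the whole space lies in a closed half-space through the origin. So there is a nonzero b ∈ ℰ with ⟨·, b⟩ ≥ 0 on 𝒦.

Let a ∈ ℰ represent −χsb in 𝒥. By (6), the first family of generators gives b(ix) ≥ 0. The second gives

$$
0\le\big\langle k_y,\ a-c_h(y)b\big\rangle=\frac{a(iy)-c_h(y)b(iy)}{D(iy)}.
$$

So Q = a + sb is nonzero and satisfies (4). The relation a + χsb = 0 in 𝒥 says that Q(s) vanishes at the z_j and Q(−s) vanishes at the p_j, with multiplicity. Thus M divides Q. Since deg Q ≤ 2N − 1, Q is a barrier, contrary to assumption.

Hence 𝒦 = 𝒥. Fix any y₀ ∈ (0, π/h). By Carathéodory's theorem for cones, the element −1 + (c_h(y₀) + χs)k_{y₀} is a nonnegative combination of at most N generators. Rearranging this identity gives V − χR = 0 in 𝒥. ∎

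### 4.2 A safe function satisfying the interior conditions

**Lemma 7.** *If there is no barrier for τ = 2h, then some real safe W ∈ 𝒮 of degree O(N) satisfies the interior interpolation conditions.*

*Proof.* If N = 0, take W = 1. Assume N ≥ 1.

There is h′ > h with no barrier for 2h′. Otherwise, take barriers for a sequence of delays decreasing to τ and normalize their coefficient vectors. A subsequence converges to a barrier for τ.

Apply Lemma 6 with h′ in place of h to obtain V and R. For δ > 0, let Δ_δ ∈ 𝒮 be the Hermite interpolant of χR(s + δ) − V(s + δ) at the interior nodes. Then ‖Δ_δ‖ → 0 as δ → 0. Put

$$
W(s)=\frac{V(s+\delta)+\Delta_\delta(s)}{R(s+\delta)} .
$$

The function R has no zero in ℂ₊, because Re(R(s)/s) > 0 there. Also R(∞) = Σν_l > 0. So W is real, lies in 𝒮, has degree O(N), and satisfies the interior conditions exactly.

We show that W is safe for small δ. Write ζ = δ + iω.

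*Low frequencies: |ω| ≤ π/h′.* There is nothing to check at ω = 0. For ω ≠ 0, direct calculation gives

$$
\operatorname{Re}k_y(\zeta)=\frac{\delta(|\zeta|^2+y^2)}{|\zeta^2+y^2|^2},\qquad \operatorname{Re}\frac{\zeta k_y(\zeta)}{i\omega}=\frac{2\delta y^2}{|\zeta^2+y^2|^2}.
$$

Suppose W(iω) ∉ 𝒟_ω. Then iωW(iω) + c = 0 for some real c ≥ c_h(ω). Equivalently,

$$
V(\zeta)+\Delta_\delta(i\omega)+c\,\frac{R(\zeta)}{i\omega}=0 .
$$

Take real parts, drop the nonnegative terms involving μ_j, and use c ≥ c_h(ω). This gives

$$
0\ \ge\ 1-\|\Delta_\delta\|+\delta\sum_l\nu_l\,\frac{2y_l^2c_h(\omega)-(|\zeta|^2+y_l^2)\,c_{h'}(y_l)}{|\zeta^2+y_l^2|^2}. \tag{7}
$$

At δ = 0 and ω = ±y_l, the l-th numerator equals 2y_l²(c_h(y_l) − c_{h′}(y_l)), which is positive. It therefore stays positive for small δ and for ω in a fixed neighbourhood of ±y_l.

Outside that neighbourhood the l-th denominator is bounded away from zero. The numerator is bounded, since c_h is continuous on [−π/h′, π/h′].

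So the right side of (7) is at least 1 − ‖Δ_δ‖ − O(δ), uniformly in ω. This contradicts (7) for small δ.

*High frequencies: ω ∈ I := {|ω| ≥ π/h′} ∪ {∞}.* On I, the function

$$
R(i\omega)=\sum_l\nu_l\frac{\omega^2}{\omega^2-y_l^2}
$$

is finite and positive. The only poles of V/R on this part of the axis are simple poles at ±ix_j with x_j ≥ π/h′. Subtracting their principal parts gives

$$
\frac VR=H+\sum_{x_j\ge\pi/h'}\frac{\mu_j}{R(ix_j)}\,k_{x_j},
$$

where H is analytic at iω for every ω ∈ I, including ∞.

Since Re V = 1 on the axis, Re H(iω) = 1/R(iω) on I. This has a positive minimum, as I is compact. The remaining terms have nonnegative real part at ζ. Finally, H(ζ) → H(iω) and Δ_δ(iω)/R(ζ) → 0, uniformly on I. Thus Re W(iω) > 0 on I for small δ. Since ℂ₊ ⊂ 𝒟_ω for every ω, W is safe. ∎

### 4.3 Boundary nodes

**Lemma 8.** *Suppose τΩ < 2π and a real safe W ∈ 𝒮 satisfies the interior conditions. Then 𝒜 contains a safe function of degree at most deg W + O(d).*

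*Proof.* At a boundary node iω, the required value v is −1 or +1. It lies in 𝒟_ω, because imaginary poles of P have |ω| < π/h. We first obtain these values, and then the multiplicities.

*Values.* A *move* at ω replaces a value w by a value w′, where both lie on the boundary of a closed disc contained in 𝒟_ω. Any two points of an open half-plane lie on the boundary of a closed disc inside it.

At most three moves take W(iω) to v:

- For 0 < ω < π/h, 𝒟_ω is the union of the half-planes Re w > 0, Im w < cot hω, and Re w < 0. The second meets the other two, so three moves suffice.
- For ω ≥ π/h, 𝒟_ω is a half-plane, so one move suffices.
- At 0 and ∞ the values are real, and we use the disc with diameter [w, v].

At negative frequencies we use the conjugate moves.

To perform a move at 0 < ω₀ < ∞, consider

$$
\varphi_\eta(s)=\frac{\eta\lambda}{s-i\omega_0+\eta\lambda},\qquad \eta>0,\quad \operatorname{Re}\lambda>0.
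$$

This function is stable and equals 1 at iω₀. It maps the closed right half-plane, including ∞, onto a closed disc with 0 and 1 on its boundary. The disc does not depend on η, and every such disc arises from some λ. Choose λ so that w + (w′ − w)φ_η has the disc of the move as its range.

Add (w′ − w)φ_η to W, together with the term having conjugate coefficients. At the node 0, use the single real term with φ_η = η/(s + η). At ∞, use φ_η = ηs/(1 + ηs). Do this simultaneously at all nodes where a move is needed.

As η → 0, each φ_η tends to zero uniformly outside any neighbourhood of its own node. The graph of the modified function therefore lies in an arbitrarily small neighbourhood of one fixed compact subset of 𝒟. That subset is the old graph together with the sets {ω₀} × (disc of the move).

The errors in the interior conditions and in the intended boundary values tend to zero. Repair them by Hermite interpolation. For small η the result is real and safe, and its degree has grown by O(d). After at most three rounds we have a safe W₁ that satisfies the interior conditions and has the correct value at every boundary node.

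*Multiplicities.* Choose any W₀ ∈ 𝒜 of degree O(d), by Hermite interpolation. Let iω_k be the finite boundary nodes, with multiplicities m_k. Let r ≥ 0 be the order of the zero of P at ∞. Put

$$
\psi_\eta=(1+\eta s)^{-r}\prod_k\Big(\frac{s-i\omega_k}{s-i\omega_k+\eta}\Big)^{m_k},\qquad W_2=W_0+(W_1-W_0)\psi_\eta .
$$

Then W₂ − W₀ vanishes with the required multiplicity at every node, so W₂ ∈ 𝒜.

We have |ψ_η| ≤ 1 on the closed right half-plane, and ψ_η → 1 uniformly away from the boundary nodes. The continuous function W₁ − W₀ vanishes at those nodes. Hence ‖W₂ − W₁‖ → 0, and W₂ is safe for small η. ∎

Lemmas 7 and 8 give a safe W ∈ 𝒜 of degree O(d), with absolute implied constants. By Lemma 4, C = (1 − W)/((1 + W)P) tolerates τ, and deg C ≤ deg W + d.

Finally, a polynomial Q in the infimum defining τ₀ is a barrier for τ exactly when sup 2 arg Q(iω)/ω ≤ τ. This gives the formula for τ\* and completes the proof of Theorem 1. ∎

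## 5. Consequences

### Proof of Theorem 2

Suppose τ = 2h is tolerated. By Theorem 1 there is no barrier. So Lemma 6 gives V and R such that V + R vanishes at p₁, …, pₙ, with multiplicity.

Put ν = Σν_l. Partial fractions in (5) give

$$
V+R=(1+\nu)\Big(1-\sum_k\frac{r_k}{s-i\lambda_k}\Big),
$$

where

- (1 + ν)r_k = −μ_j/2 for λ_k = ±x_j;
- (1 + ν)r_k = ν_l(c_h(y_l) ∓ iy_l)/2 for λ_k = ±y_l.

For terms of the first kind, |r_k| + Re r_k = 0. For terms of the second kind,

$$
(1+\nu)(|r_k|+\operatorname{Re}r_k)=\frac{\nu_l}{2}\,y_l\cot\frac{hy_l}{2}\le\frac{\nu_l}{h}.
$$

Hence

$$
\frac12\sum_k(|r_k|+\operatorname{Re}r_k)\le\frac{\nu}{(1+\nu)h}<\frac1h. \tag{8}
$$

Choose vectors u and v with $u_k\bar v_k=r_k$ and |u_k| = |v_k|. Let X = diag(iλ_k) + uv\*. The characteristic polynomial of X is

$$
\prod_k(s-i\lambda_k)\cdot\Big(1-\sum_k\frac{r_k}{s-i\lambda_k}\Big).
$$

So p₁, …, pₙ are eigenvalues of X, with multiplicity. By Schur triangularization there is an orthogonal projection Π with tr(ΠX) = Σp_j. This sum is real.

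The Hermitian part of X is

$$
\tfrac14\big[(u+v)(u+v)^*-(u-v)(u-v)^*\big].
$$

Therefore, using (8),

$$
\sum_jp_j\le\tfrac14\|u+v\|_2^2=\tfrac12\sum_k(|r_k|+\operatorname{Re}r_k)<\frac1h=\frac2\tau .
$$

For sharpness, let P_ε = 1/((s − 1)(s − ε)^{n−1}). Theorems 1 and 3 give τ\*(P₀) = 2. Fix τ < 2 and a controller tolerating τ for P₀.

The delay-free characteristic polynomial has fixed degree, depends continuously on ε, and is Hurwitz at ε = 0. So for small ε the loop remains stable, and W varies continuously in norm. Safety persists, so the same controller tolerates τ for P_ε. The sum of the unstable poles of P_ε tends to 1 as ε → 0. ∎

### Proof of Theorem 3

If n = 0, then W = 1 satisfies the interior conditions and is safe for every τ. By Lemma 5 there is never a barrier, so τ₀ = ∞.

If N = n = 1, then Q is a positive multiple of s + p₁. Thus τ₀ = sup 2 arctan(ω/p₁)/ω = 2/p₁.

Let N = 2 and n ≥ 1. Then σ > 0 in case (a) and σ < 0 in case (b). The multiples of M of degree at most 3 have the basis

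$$
Q_0=M/\sigma,\qquad Q_1=(\rho/\sigma-s)M.
$$

On the axis,

$$
Q_0(i\omega)=\frac{\rho-\omega^2}{\sigma}+i\omega,\qquad Q_1(i\omega)=\frac{\rho^2+(\sigma^2-\rho)\omega^2}{\sigma}+i\omega^3 .
$$

So Q = α₀Q₀ + α₁Q₁ satisfies (B1) exactly when α₀, α₁ ≥ 0. Its argument then lies between the arguments of Q₀ and Q₁. Furthermore,

$$
\cot\arg Q_1(i\omega)-\cot\arg Q_0(i\omega)=\frac{|M(i\omega)|^2}{\sigma\omega^3}.
$$

If σ > 0, then Q₁ has the smallest argument at every frequency. This gives (a). The supremum is attained because arg Q₁(iω)/ω tends to zero at both 0 and ∞.

If σ < 0, then Q₀ has the smallest argument at every frequency. Here σ = p − z and ρ = −pz, so

$$
\frac{\arg Q_0(i\omega)}{\omega}=\frac1\omega\arctan\frac{(z-p)\omega}{pz+\omega^2}\le\frac{z-p}{pz}.
$$

Equality is approached as ω → 0. This gives (b). ∎

## 6. Irrational controllers do no better

The papers [8, 9] allow any quotient of H^∞ functions as a controller. For strictly proper plants this does not change the answer.

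**Proposition 9.** *Let P be strictly proper. If a quotient C of H^∞ functions tolerates τ, then so does a proper real-rational controller.*

*Proof.* The functions S, T, PS and CS belong to H^∞. Since T = P·CS and S = (PS)/P, the interior interpolation conditions hold. Also T → 0 uniformly as |s| → ∞ in ℂ₊, and S → 0 at each imaginary pole of P.

By (3), each F_t is bounded away from zero on bounded subsets of ℂ₊. On such a set F_t depends continuously on t in the supremum norm. Moreover F_t → 1 at infinity, uniformly in t. Compactness of [0, τ] therefore gives κ > 0 with |F_t| ≥ κ on ℂ₊ for all t ∈ [0, τ].

For δ > 0 and Re s ≥ 0,

$$
\big|1+(e^{-st}-1)T(s+\delta)-F_t(s+\delta)\big|\le\tau\delta\|T\|.
$$

The function T(s + δ) is analytic in ℂ₊ and continuous on the closed half-plane including ∞. It is therefore a uniform limit of polynomials in 1/(s + 1). As δ → 0, its interior interpolation errors tend to zero, and its values at the imaginary poles of P tend to 1.

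Take δ small, approximate, and repair these errors. We obtain T̃ ∈ 𝒮 such that:

- T̃ satisfies the interior conditions and equals 1 at the imaginary poles of P;
- |T̃(∞)| < 1/2;
- |1 + (e^{−st} − 1)T̃| ≥ κ/2 for Re s ≥ 0 and t ∈ [0, τ].

By Lemma 4(a), W = 1 − 2T̃ is safe. By Lemma 5 there is no barrier for τ. Since W = −1 at the imaginary poles of P, safety gives τΩ < 2π. Theorem 1 now supplies the rational controller. ∎

**Scope.** These results concern scalar plants and constant delays, and they optimize the delay margin alone. They give no bound on the sensitivity peak of a nearly optimal controller.
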